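\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RG}{\mathrm{R}\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
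\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Silting objects for varieties with isolated torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of $\Gm$ on a smooth projective variety $X$ gives a family of regradings $\D^{(m)}(X)$, $m\in\ZZ$, of the derived category $\D^b(X)=\D^{(0)}(X)$. When the fixed points are isolated we construct a silting object in $\D^{(m)}(X)$ for every $m\ne0$. For an arbitrary action we show that $\D^b(X)$ is a nilpotent thickening of the derived category of the fixed locus.
\end{abstract}

\maketitle

\section{Introduction}

A decomposition of a smooth projective variety into affine spaces gives a basis of its cohomology and of its Grothendieck group. One would like to have a similar description of the derived category of coherent sheaves. There are two standard notions of a basis of a triangulated category.

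\begin{definition}[see \cite{KV,AI}]
Let $\CT$ be a $\kk$-linear triangulated category. A {\sf full exceptional collection} in $\CT$ is a sequence of objects $E_i$ which generate $\CT$ and satisfy $\RHom(E_i,E_i)=\kk$ and $\RHom(E_i,E_j)=0$ for $i>j$. A {\sf silting object} is an object $M$ which generates $\CT$ as a thick subcategory and satisfies $\Hom(M,M[p])=0$ for $p>0$.
\end{definition}

For the derived category of a smooth projective variety the second notion is the weaker one: a suitably shifted sum of the members of a full exceptional collection is silting. A silting object still gives a bounded t-structure whose heart is the category of modules over a finite-dimensional algebra.

Lunts conjectured \cite[Conjecture 1.2]{EL} that a smooth projective variety has a full exceptional collection exactly when it can be assembled from affine spaces by cutting and pasting. The necessity of this condition was recently disproved by Lin, Zhang and Zhang \cite{LZZ}. Its sufficiency is open. By a theorem of Bia{\l}ynicki-Birula \cite{BB1} it would imply the following.

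\begin{conjecture}\label{conj}
A smooth projective variety on which a torus acts with finitely many fixed points has a full exceptional collection.
\end{conjecture}

A general one-parameter subgroup has the same fixed points as the torus, so it is enough to consider $T=\Gm$. Here is some of the earlier work.

{\bf (Flag varieties)} Full exceptional collections were found by Beilinson \cite{Be} on projective spaces, by Kapranov \cite{Ka} on quadrics and flag varieties of type A, and by Samokhin and van der Kallen \cite{SK} on all $G/P$.

{\bf (Toric and horospherical varieties)} Kawamata \cite{Kaw} treated all smooth projective toric varieties. For horospherical varieties of Picard rank one see \cite{GPPS}.

{\bf (Equivariant categories)} The theory of windows of Halpern-Leistner \cite{HL} and Ballard, Favero and Katzarkov \cite{BFK} applies to every action. It gives infinite semiorthogonal decompositions of the equivariant derived category $\D_T(X)$ into derived categories of fixed components. For actions with finitely many orbits, Achar \cite{Ac} constructed staggered t-structures on equivariant derived categories, whose hearts have finite length under further hypotheses.

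\smallskip

We do {\em not} prove Conjecture~\ref{conj}. We prove one of its consequences, with no restriction on the variety or on the action.

The complexes $\RHom(E,F)$ between equivariant objects carry a second grading, by the weights of $T$. Fix $m\in\ZZ$ and place an element of degree $p$ and weight $v$ in degree $p+2mv$. This produces a smooth and proper category $\D^{(m)}(X)$. We have $\D^{(0)}(X)=\D^b(X)$, and all these categories have the same associated $\ZZ/2$-graded category. Exceptional objects admit equivariant structures \cite{Po}, so a full exceptional collection on $X$ gives one in each $\D^{(m)}(X)$. Thus the conjecture predicts a silting object for every $m$. Our main result confirms this for all values of $m$ but one.

\begin{theorem}\label{main}
Let $T$ act on a smooth projective variety $X$ with finitely many fixed points. Then $\D^{(m)}(X)$ has a silting object for every $m\ne0$.
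\end{theorem}

As a consequence, $\D_T(X)$ has a bounded t-structure whose heart is the category of finite-dimensional graded modules over a finite-dimensional algebra (Corollary~\ref{tstr}). No finiteness of the number of orbits is needed.

For $\D^b(X)$ itself we obtain the following statement, in which the fixed locus is arbitrary.

\begin{theorem}\label{nilp}
Let $T$ act on a smooth projective variety $X$. Then $\D^b(X)\cong\Perf(B)$ for a DG algebra $B$ with an additional grading
$$
B=B_0\oplus B_1\oplus\dots\oplus B_N,\qquad\text{where}\qquad \Perf(B_0)\cong\D^b(X^T).
$$
If $X^T$ consists of $r$ points, then $B$ can be chosen finite-dimensional with $B_0=\kk^r$.
\end{theorem}

Finite-dimensional DG algebras are studied in \cite{O3}. The nilpotent thickening cannot be replaced by a semiorthogonal decomposition into the derived categories of the fixed components, see Remark~\ref{plane}.

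Both proofs attach two complexes, a stalk and a costalk, to an equivariant object at each fixed component. Bounding their weights gives the windows of \cite{HL,BFK}, which go back to Teleman \cite{Te} and Segal \cite{Se}. We move the bounds at the fixed components one at a time, in cyclic order. This yields a semiorthogonal decomposition of $\D_T(X)$ which is periodic under twisting by a character, and Theorem~\ref{nilp} follows.

For Theorem~\ref{main} we bound $p+2mv$ instead of $v$. The idea of mixing degree with weight is taken from \cite{Ac,AT}. The structure sheaf of each cell is then extended over the remaining cells so that the bounds are kept. This step is modelled on Ringel's construction of tilting modules \cite{Ri} and on the gluing of silting objects \cite{LVY}. Restriction of coherent complexes to an open subset has no adjoints in general, so these results do not apply directly. What replaces them is the fact that each correction improves the total degree by at least one.

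Section~\ref{s_dg} deals with regrading, and section~\ref{s_cells} with a single Bia{\l}ynicki-Birula cell. The periodic decomposition and Theorem~\ref{nilp} are obtained in section~\ref{s_per}, and Theorem~\ref{main} in section~\ref{s_silt}. The base field $\kk$ is algebraically closed of any characteristic, and all functors are derived.

\section{Graded DG algebras}\label{s_dg}

For a $T$-variety $Y$ we denote by $\D_T(Y)$ the bounded derived category of equivariant coherent sheaves. We write $E\tw{v}$ for the twist of $E$ by the character which adds $v$ to all weights. The complex $\RHom(E,F)$ is graded by weights, and
\begin{equation}\label{weights}
\RHom_T(E,F\tw{-v})=\RHom(E,F)_v .
\end{equation}

A DG category is {\sf graded} if its morphism complexes are direct sums of subcomplexes indexed by $v\in\ZZ$ and composition adds these indices.

\begin{definition}
The {\sf total degree} of an element of degree $p$ and weight $v$ is $p+2mv$. The {\sf regrading} $A^{(m)}$ of a graded DG algebra or category $A$ has the same differential and multiplication, with the degree replaced by the total degree.
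\end{definition}

Parities do not change, so no signs are affected.

Let $X$ be a smooth projective $T$-variety. It has an equivariant very ample line bundle, and every equivariant coherent sheaf has a finite equivariant locally free resolution \cite{Th}. Choose a finite cover of $X$ by invariant affine open sets. Bounded complexes of equivariant vector bundles, with the \v{C}ech complexes computing $\RHom(E,F)$ as morphisms, form a graded DG category $\FD$. Its weight zero part is an enhancement of $\D_T(X)$. We put
$$
\D^{(m)}(X)=\Perf(\FD^{(m)}).
$$
The powers of an ample line bundle generate $\D^b(X)$ as a thick subcategory \cite{O1}, so $\D^{(0)}(X)\cong\D^b(X)$. There is an exact functor $\D_T(X)\to\D^{(m)}(X)$ whose image generates the target, and under it $E\tw{v}$ becomes isomorphic to $E[-2mv]$.

For a graded DG algebra $A$ let $\D^{\rm gr}(A)$ be the derived category of graded DG modules and $\Perf^{\rm gr}(A)$ its subcategory of compact objects. Regrading of modules is an equivalence $\D^{\rm gr}(A)\cong\D^{\rm gr}(A^{(m)})$.

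\begin{lemma}\label{compact}
A graded DG module is compact in $\D^{\rm gr}(A)$ if and only if it is compact in $\D(A)$.
\end{lemma}
\begin{proof}
Let $U$ be the forgetful functor. The category $\Perf^{\rm gr}(A)$ is generated by the twists of $A$, so $U$ preserves compactness. The right adjoint of $U$ is $-\otimes\kk[t^{\pm1}]$, whence
$$
\Hom(UL,UL')=\Hom_{\rm gr}\big(L,\textstyle\bigoplus_vL'\tw{v}\big).
$$
If $UL$ is compact, this functor of $L'$ commutes with direct sums. Then so does its direct summand $\Hom_{\rm gr}(L,L')$.
\end{proof}

\begin{lemma}\label{morita}
Suppose that the twists of $E$ generate $\D_T(X)$ as a thick subcategory, and let $A=\End_\FD(E)$. Then for every $m$ the algebra $A^{(m)}$ is smooth and proper, $E$ generates $\D^{(m)}(X)$, and
$$
\D^{(m)}(X)\cong\Perf(A^{(m)}),\qquad \D_T(X)\cong\Perf^{\rm gr}(A^{(m)}).
$$
\end{lemma}
\begin{proof}
In $\D^{(m)}(X)$ the twists of $E$ are shifts of $E$, so $E$ is a generator. The two equivalences follow from Keller's theorem \cite{Ke}, applied to $E$ and to the set of its twists. Since $\Perf(A)\cong\D^b(X)$, the algebra $A$ is smooth and proper (see \cite{O2}). Regrading preserves the total dimension of cohomology. It preserves smoothness by Lemma~\ref{compact}, applied to the diagonal bimodule.
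\end{proof}

\begin{lemma}\label{model}
Let $A=\bigoplus_{d\in\ZZ}A_d$ be a graded DG algebra with finite-dimensional cohomology such that $A_d$ is acyclic for $d<0$. Then $A$ is quasi-isomorphic to a graded DG algebra $B=B_0\oplus\dots\oplus B_N$ with $B_0=A_0$. If $A_0$ contains a quasi-isomorphic subalgebra $R=\kk^r$, one can instead take $B$ finite-dimensional with $B_0=R$.
\end{lemma}
\begin{proof}
Choose $N$ such that $A_d$ is acyclic for $d>N$. For the first claim take $B=A_{\ge0}/A_{>N}$.

For the second we construct finite-dimensional $R$-bimodules $V_d$, $d>0$, and a morphism of graded DG algebras from the tensor algebra $T_R(V)$ to $A$. Suppose that $T_R(V_{<d})\to A$ is a quasi-isomorphism in gradings less than $d$. The cone of $T_R(V_{<d})_d\to A_d$ has finite-dimensional cohomology. Take it as $V_d$ and lift it to the cocycles of the cone by a map of $R$-bimodules. The two components of the lift define the differential on $V_d$ and the map $V_d\to A_d$. Since $T_R(V_{\le d})_d=T_R(V_{<d})_d\oplus V_d$, we obtain a quasi-isomorphism in grading $d$ as well. Each graded piece of $T_R(V)$ is finite-dimensional, and we take $B=T_R(V)/T_R(V)_{>N}$.
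\end{proof}

\section{Bia{\l}ynicki-Birula cells}\label{s_cells}

Let $Z_1,\dots,Z_r$ be the connected components of $X^T$. They are smooth. Every object $G$ of $\D_T(Z_i)$ is a finite direct sum of its weight components $G_v$. The conormal bundle of $Z_i$ splits as $P_i\oplus Q_i$, where $P_i$ has positive weights and $Q_i$ has negative weights.

\begin{theorem}[\cite{BB1,BB2}]
The variety $X$ is a disjoint union of smooth locally closed invariant subvarieties $S_i\supset Z_i$. There are equivariant retractions $\pi_i\colon S_i\to Z_i$ which, locally over $Z_i$, are equivariantly isomorphic to $\Spec\Sym Q_i\to Z_i$. The conormal bundle of $S_i$ restricts to $P_i$ on $Z_i$. The components can be numbered so that each $U_i=S_1\cup\dots\cup S_i$ is open.
\end{theorem}

Put $U_0=\emptyset$ and let $j_i\colon S_i\to U_i$ be the closed embedding. For an equivariant complex $E$ on $U_k$ and $i\le k$ we define the {\sf stalk} and the {\sf costalk} by
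$$
s_i(E)=E|_{Z_i},\qquad c_i(E)=\big(j_i^!(E|_{U_i})\big)\big|_{Z_i}.
$$
In the rest of this section $i$ is fixed and omitted from the notation.

\begin{lemma}\label{cell}
Let $H\in\D_T(S)$.
\begin{enumerate}
\item If the weights of $H|_Z$ are at most $v$, then so are the weights of $\pi_*H$, and restriction is an isomorphism $(\pi_*H)_v\cong(H|_Z)_v$.
\item If $G$ is the component of $H|_Z$ of highest weight, its inclusion extends to a morphism $\pi^*G\to H$. If $G$ is the component of lowest weight, the projection onto it extends to a morphism $H\to\pi^*G$.
\item $H$ is an iterated extension of the objects $\pi^*((H|_Z)_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $H\ne0$. The algebra $\pi_*\CO_S$ has nonpositive weights and the ideal $J$ of $Z$ is its negative part. By coherence there is a largest weight $u$ in the cohomology of $\pi_*H$. Locally over $Z$ the complex $H$ has a free resolution with generators of weight at most $u$, so $\pi_*(J\otimes H)$ has weights less than $u$. The triangle $J\otimes H\to H\to H|_Z$ shows that $u$ is the highest weight of $H|_Z$ and that $(\pi_*H)_u\cong(H|_Z)_u$. This proves (1), and also that $H|_Z\ne0$.

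The first morphism in (2) is adjoint to $G\cong(\pi_*H)_u\to\pi_*H$. The second is obtained from the first by duality. The restriction to $Z$ of the cone of $\pi^*G\to H$ is the sum of the remaining components, so (3) follows by induction.
\end{proof}

Let $N$ be the normal bundle of $S$. By the Koszul complex, the fibre of the counit $j^*j_*H\to H$ is an iterated extension of the objects $H\otimes\Lambda^aN^\vee[a]$ with $a\ge1$. Likewise the cone of the unit $H\to j^!j_*H$ is an iterated extension of the objects $H\otimes\Lambda^aN[-a]$ with $a\ge1$. Put
$$
\Phi=j_*\pi^*\colon\D_T(Z)\to\D_T(U).
$$
Restricting to $Z$, we get natural morphisms $s(\Phi G)\to G$ and $G\to c(\Phi G)$ such that
\begin{equation}\label{koszul}
\begin{array}{l}
\text{the fibre of $s(\Phi G)\to G$ is an iterated extension of $G\otimes\Lambda^aP[a]$, $a\ge1$;}\\[2pt]
\text{the cone of $G\to c(\Phi G)$ is an iterated extension of $G\otimes\Lambda^aP^\vee[-a]$, $a\ge1$.}
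\end{array}
\end{equation}

Next let $E,F\in\D_T(U)$, and let $I$ be the ideal of $S$. There is a triangle
\begin{equation}\label{triangle}
\RG_S(U,E^\vee\otimes F)\to\RHom_U(E,F)\to\RHom_{U\setminus S}(E,F).
\end{equation}
The cohomology of its first term is the direct limit of the groups $\Ext^\bullet(\CO/I^n,E^\vee\otimes F)$. The complex $\RHom(\CO/I^n,E^\vee\otimes F)$ is an iterated extension of the complexes $\RG(S,H_a)$, $0\le a<n$, where
\begin{equation}\label{pieces}
H_a=(I^a/I^{a+1})^\vee\otimes j^*E^\vee\otimes j^!F,\qquad
H_a|_Z=(\Sym^aP)^\vee\otimes s(E)^\vee\otimes c(F).
\end{equation}

\begin{lemma}\label{vanish}
If $s(E)$ has weights $\ge w$ and $c(F)$ has weights $<w$, then restriction to $U\setminus S$ is an isomorphism on $\RHom_T(E,F)$.
\end{lemma}
\begin{proof}
Each $H_a|_Z$ has negative weights, hence so does $\RG(S,H_a)$ by Lemma~\ref{cell}(1). Therefore the first term of \eqref{triangle} has no cohomology of weight zero.
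\end{proof}

We will use two remarks on generation. First, the objects of $\D_T(U)$ supported on $S$ are generated by the image of $\Phi$. This is seen by filtering the cohomology sheaves by powers of $I$ and applying Lemma~\ref{cell}(3). Second, for a closed invariant subset $Y\subset U_k$, restriction to $U_k\setminus Y$ is the Verdier quotient by the objects supported on $Y$. In particular it is essentially surjective, and we have the following.

\begin{lemma}\label{verdier}
Let $\CT\subset\D_T(U_k)$ be a strictly full triangulated subcategory containing all objects supported on $Y$. Then its essential image in $\D_T(U_k\setminus Y)$ is triangulated, and $\CT$ is the preimage of this image.
\end{lemma}
\begin{proof}
A morphism between the restrictions of $E$ and $F$ is a roof $E\leftarrow E'\to F$ whose left arrow has cone supported on $Y$. If $E,F\in\CT$, then $E'$ and the cone of $E'\to F$ lie in $\CT$. If the morphism is invertible, both cones are supported on $Y$, so $E\in\CT$ implies $F\in\CT$.
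\end{proof}

\section{Arbitrary fixed locus}\label{s_per}

Theorem~\ref{nilp} will be deduced from the following statement.

\begin{theorem}\label{periodic}
There is a semiorthogonal decomposition
$$
\D_T(X)=\langle\dots,\CC_{-1},\CC_0,\CC_1,\dots\rangle
$$
with $\CC_{t+r}=\CC_t\tw{1}$ and $\CC_i\cong\D^b(Z_i)$ for $1\le i\le r$. Every object has finitely many nonzero components. In particular, if the fixed points are isolated, then $\D_T(X)$ has a full exceptional collection formed by all twists of $r$ objects.
\end{theorem}

For $w\in\ZZ^r$ consider the triangulated subcategories
$$
\begin{array}{l}
\CA_w(U_k)=\{E\in\D_T(U_k)\mid s_i(E)\text{ has weights}\ge w_i\text{ for all }i\le k\},\\[2pt]
\CB_w(U_k)=\{F\in\D_T(U_k)\mid c_i(F)\text{ has weights}<w_i\text{ for all }i\le k\}.
\end{array}
$$
For $k=r$ we write $\CA_w$ and $\CB_w$. In characteristic zero the next proposition is a special case of \cite[Theorem 2.10]{HL}. We include the proof, which works in any characteristic and will be adapted in section~\ref{s_silt}.

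\begin{proposition}\label{window}
For all $k$ and $w$ we have $\D_T(U_k)=\langle\CB_w(U_k),\CA_w(U_k)\rangle$.
\end{proposition}
\begin{proof}
Semiorthogonality follows by applying Lemma~\ref{vanish} to $S_k,\dots,S_1$ in turn. We prove generation by induction on $k$, the case $k=0$ being trivial. Let $\CT$ be the triangulated subcategory generated by the two categories.

If $G\in\D_T(Z_k)$ is of pure weight $v$, then by \eqref{koszul} the object $\Phi_kG$ lies in $\CA_w(U_k)$ for $v\ge w_k$ and in $\CB_w(U_k)$ for $v<w_k$. So $\CT$ contains all objects supported on $S_k$. By Lemma~\ref{verdier} it remains to extend objects of $\CA_w(U_{k-1})$ to objects of $\CA_w(U_k)$, and similarly for $\CB_w$.

Let $E$ be any extension of an object of $\CA_w(U_{k-1})$. Suppose that the lowest weight $v$ of $s_k(E)$ is less than $w_k$, and let $G$ be the corresponding component. Lemma~\ref{cell}(2) gives $j_k^*E\to\pi_k^*G$, and by adjunction $E\to\Phi_kG$. By \eqref{koszul} the induced map of stalks is an isomorphism in weights $\le v$. Replace $E$ by the fibre of this morphism. The restriction to $U_{k-1}$ is unchanged and the stalk now has weights $>v$. After finitely many steps $E\in\CA_w(U_k)$.

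Similarly, let $F$ extend an object of $\CB_w(U_{k-1})$, and suppose that the highest component $G$ of $c_k(F)$ has weight $v\ge w_k$. The morphism $\pi_k^*G\to j_k^!F$ gives $\Phi_kG\to F$, which is an isomorphism on costalks in weights $\ge v$. Replace $F$ by its cone and repeat.
\end{proof}

In particular, $\CA_w(U_k)\cap\CB_w(U_k)=0$. Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$.

\begin{lemma}\label{step}
The functor $E\mapsto s_i(E)_{w_i}$ is an equivalence $\CA_w\cap\CB_{w+e_i}\to\D^b(Z_i)$.
\end{lemma}
\begin{proof}
We identify $\D^b(Z_i)$ with the objects of pure weight $w_i$. For two such objects $G$, $G'$ it follows from \eqref{koszul} and Lemma~\ref{cell}(1) that
$$
\RHom_T(\Phi_iG,\Phi_iG')=\RHom_T(j_i^*j_{i*}\pi_i^*G,\pi_i^*G')=\RHom_T(\pi_i^*G,\pi_i^*G')=\RHom(G,G').
$$
So $\Phi_i$ is fully faithful on $\D^b(Z_i)$. Moreover $s_i(\Phi_iG)_{w_i}\cong G$ naturally.

Write $\CC=\CA_w\cap\CB_{w+e_i}$. By Lemma~\ref{vanish}, applied to $S_r,\dots,S_{i+1}$, restriction to $U_i$ is fully faithful on $\CC$. Take $E\in\CC$ and put $G=s_i(E)_{w_i}$. As in the previous proof there is a morphism $E|_{U_i}\to\Phi_iG$ whose fibre lies in $\CA_{w+e_i}(U_i)$. Its source and target lie in $\CB_{w+e_i}(U_i)$, hence so does the fibre. Thus the fibre is zero and $E|_{U_i}\cong\Phi_iG$. It follows that our functor is fully faithful.

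Now take any $G$ and extend $\Phi_iG$ to an object on $X$. Let $E'$ be the component of this extension in $\CA_w$. Since $\Phi_iG\in\CA_w(U_i)$, we have $E'|_{U_i}\cong\Phi_iG$. Consider the triangle $E''\to E'\to E$ with $E''\in\CA_{w+e_i}$ and $E\in\CB_{w+e_i}$. Then $E\in\CC$, because $\CA_{w+e_i}\subset\CA_w$. Finally $s_i(E'')_{w_i}=0$, so $s_i(E)_{w_i}\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
For $t=kr+i$ with $0\le i<r$ put
$$
w(t)=(k,\dots,k)+e_1+\dots+e_i,\qquad \CC_t=\CA_{w(t-1)}\cap\CB_{w(t)}.
$$
Then $\CC_{t+r}=\CC_t\tw{1}$, and $\CC_i\cong\D^b(Z_i)$ by Lemma~\ref{step}. For $t>t'$ we have $\CC_t\subset\CA_{w(t')}$ and $\CC_{t'}\subset\CB_{w(t')}$, which gives semiorthogonality.

Any object $E$ lies in $\CA_{w(a)}\cap\CB_{w(b)}$ for some $a<b$. Proposition~\ref{window} gives successively morphisms $E_b\to\dots\to E_a=E$ such that $E_t\in\CA_{w(t)}$ and the cone of $E_t\to E_{t-1}$ lies in $\CC_t$. These cones and $E$ all belong to $\CB_{w(b)}$. Hence $E_b\in\CA_{w(b)}\cap\CB_{w(b)}=0$.
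\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilp}]
Choose a generator $G_i$ of $\D^b(Z_i)$, with $G_i=\kk$ if $Z_i$ is a point, and let $E_i\in\CC_i$ be the corresponding object. The twists of $E=\bigoplus E_i$ generate $\D_T(X)$. By Lemma~\ref{morita} we have $\D^b(X)\cong\Perf(A)$ with $A=\End_\FD(E)$.

Define a new grading on $A$ by placing the morphisms $E_i\to E_j$ of weight $v$ in $A_d$, where
$$
d=j-i-rv .
$$
This is additive under composition. By \eqref{weights} these morphisms compute $\RHom_T(E_i,E_j\tw{-v})$, and $E_j\tw{-v}\in\CC_{i+d}$. So $A_d$ is acyclic for $d<0$. If $d=0$, then $i=j$ and $v=0$. Therefore $A_0$ is the product of the equivariant endomorphism algebras of the $E_i$, and $\Perf(A_0)\cong\prod\CC_i\cong\D^b(X^T)$. For isolated fixed points the identity morphisms of the $E_i$ span a subalgebra $\kk^r$ quasi-isomorphic to $A_0$. Now apply Lemma~\ref{model}.
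\end{proof}

\begin{remark}\label{plane}
In general $\D^b(Z_i)$ does not embed in $\D^b(X)$. Let $T$ act on $\PP^2$ fixing a line and a point. By Riemann--Roch, $\chi(E,F)-\chi(F,E)$ is divisible by $3$ for all $E,F\in\D^b(\PP^2)$. For $\CO$ and $\CO(1)$ on the line it equals $2$.
\end{remark}

\section{Isolated fixed points}\label{s_silt}

From now on each $Z_i$ is a point and each $S_i$ is an affine space. Inverting the action changes the sign of $m$, so we fix $m\ge1$. Stalks and costalks are now complexes of graded vector spaces. By their total degrees we mean the numbers $p+2mv$ for which the weight $v$ part of $H^p$ is nonzero.

\begin{definition}
An object $E\in\D_T(U_k)$ is {\sf balanced} if for every $i\le k$ the stalk $s_i(E)$ has total degrees $\ge0$ and the costalk $c_i(E)$ has total degrees $\le0$.
\end{definition}

The following is a more precise form of Theorem~\ref{main}.

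\begin{theorem}\label{precise}
For each $i$ there is a balanced object $M_i\in\D_T(X)$ with $M_i|_{U_i}\cong j_{i*}\CO_{S_i}$. For any choice of such objects, $M=M_1\oplus\dots\oplus M_r$ is a silting object of $\D^{(m)}(X)$.
\end{theorem}

We begin with the vanishing.

\begin{lemma}\label{neg}
If $E,F\in\D_T(X)$ are balanced, then $\RHom(E,F)$ has total degrees $\le0$.
\end{lemma}
\begin{proof}
By the triangles \eqref{triangle} it suffices to prove this for the complexes $\RG(S_i,H_a)$. The weights of $P_i^\vee$ are negative, so by \eqref{pieces} the complex $H_a|_{Z_i}$ has total degrees $\le0$. By Lemma~\ref{cell}(3) the complex $\RG(S_i,H_a)$ is an iterated extension of the complexes $(H_a|_{Z_i})_v\otimes\Sym Q_i$. These have total degrees $\le0$, because the weights of $Q_i$ are negative.
\end{proof}

The space $\Lambda^aP_i[a]$ sits in degree $-a$ and has weights at least $a$. So its total degrees are at least $(2m-1)a\ge a$. Thus \eqref{koszul} gives the following.

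\begin{lemma}\label{local}
Let $G\in\D_T(Z_i)$ be concentrated in total degree $d$. Then $s_i(\Phi_iG)\to G$ is an isomorphism in total degrees $\le d$, and $G\to c_i(\Phi_iG)$ is an isomorphism in total degrees $\ge d$. In particular, $j_{i*}\CO_{S_i}=\Phi_i\kk$ is a balanced object on $U_i$. \qed
\end{lemma}

We also need the analogue of Lemma~\ref{cell}(2) for total degrees.

\begin{lemma}\label{extreme}
Let $H\in\D_T(S_i)$. If $G$ is the part of $H|_{Z_i}$ of highest total degree, its inclusion extends to a morphism $\pi_i^*G\to H$. If $G$ is the part of lowest total degree, the projection onto it extends to a morphism $H\to\pi_i^*G$.
\end{lemma}
\begin{proof}
Represent $H$ by a minimal complex of free graded $\Sym Q_i$-modules. Its generators form a basis of the cohomology of $H|_{Z_i}$. The entries of the differential have negative weights. So the differential of a generator of degree $p$ and weight $v$ involves only generators of degree $p+1$ and weight greater than $v$, and these have larger total degree. Hence the generators of highest total degree span a subcomplex with zero differential, and those of lowest total degree give a quotient complex with zero differential.
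\end{proof}

\begin{lemma}\label{extend}
Every balanced object on $U_{k-1}$ extends to a balanced object on $U_k$.
\end{lemma}
\begin{proof}
Take any extension $E$. We modify it by objects supported on $S_k$, so only the conditions at $Z_k$ have to be considered.

Suppose that the lowest total degree $d$ of $s_k(E)$ is negative, and let $G$ be the corresponding part. Lemma~\ref{extreme} and adjunction give a morphism $E\to\Phi_kG$. The composition $s_k(E)\to s_k(\Phi_kG)\to G$ is the projection. By Lemma~\ref{local} the first arrow is therefore an isomorphism in total degrees $\le d$. So the fibre of $E\to\Phi_kG$ has stalk in total degrees $\ge d+1$. We replace $E$ by this fibre. After finitely many steps $s_k(E)$ has total degrees $\ge0$.

Now suppose that the highest total degree $d$ of $c_k(E)$ is positive, and let $G$ be the corresponding part. Lemma~\ref{extreme}, applied to $j_k^!E$, gives a morphism $\Phi_kG\to E$. Let $E'$ be its cone. By Lemma~\ref{local} the map of costalks is an isomorphism in total degrees $\ge d$, so $c_k(E')$ has total degrees $\le d-1$. The stalk $s_k(E')$ is an extension of $s_k(\Phi_kG)[1]$ by $s_k(E)$. By the same lemma $s_k(\Phi_kG)[1]$ has total degrees $\ge d-1\ge0$. So the condition on the stalk is preserved. We replace $E$ by $E'$, and after finitely many steps $E$ is balanced.
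\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
By Lemma~\ref{local} the sheaf $j_{i*}\CO_{S_i}$ is balanced on $U_i$. Applying Lemma~\ref{extend} for $k=i+1,\dots,r$ we obtain $M_i$. The sum $M$ is balanced, so Lemma~\ref{neg} says that $\Hom(M,M[p])=0$ in $\D^{(m)}(X)$ for $p>0$.

It remains to show that $M$ generates. Let $\CT_i\subset\D_T(X)$ be the triangulated subcategory generated by the twists of $M_i,\dots,M_r$. We prove by descending induction that $\CT_i$ contains every object vanishing on $U_{i-1}$. For $i=r+1$ this is trivial.

Let $E$ vanish on $U_{i-1}$. Then $E|_{U_i}$ is supported on $S_i$, so it lies in the subcategory generated by the twists of $j_{i*}\CO_{S_i}=M_i|_{U_i}$. By the induction hypothesis $\CT_i$ contains all objects supported on $X\setminus U_i$. Hence $E\in\CT_i$ by Lemma~\ref{verdier}. Thus $\CT_1=\D_T(X)$, and $M$ generates $\D^{(m)}(X)$ by Lemma~\ref{morita}.
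\end{proof}

\begin{corollary}\label{tstr}
Let $\Lambda$ be the endomorphism algebra of $M$ in $\D^{(m)}(X)$. It is finite-dimensional and graded by weights. The categories $\D^{(m)}(X)$ and $\D_T(X)$ have bounded t-structures whose hearts are the categories of finite-dimensional $\Lambda$-modules and of finite-dimensional graded $\Lambda$-modules respectively.
\end{corollary}
\begin{proof}
Let $A=\End_\FD(M)^{(m)}$. By Lemma~\ref{morita} it is smooth and proper, so a DG $A$-module is perfect if and only if its cohomology is finite-dimensional. By Lemma~\ref{compact} the same holds for graded modules. Since $H^p(A)=0$ for $p>0$, we may replace $A$ by its truncation $\tau_{\le0}A$. Truncation of modules then defines bounded t-structures on $\Perf(A)$ and $\Perf^{\rm gr}(A)$. Their hearts consist of the finite-dimensional modules and graded modules over $H^0(A)=\Lambda$.
\end{proof}

\begin{remark}
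The construction does not extend to $m=0$, where Lemma~\ref{local} fails for every cell of positive codimension. For the standard action on $\PP^1$ with closed cell $x$ one can take $M=\CO\oplus\CO_x$. The spaces $\Ext^1(\CO_x,\CO_x)$ and $\Ext^1(\CO_x,\CO)$ have weight $-1$, hence total degree $1-2m$. So this object is silting exactly when $m\ge1$. Our methods do not decide whether $\D^b(X)$ itself always has a silting object.
\end{remark}

\end{document}
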